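\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{A short computation of the Rasmussen invariant\\ of a homogeneous knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe expressed the Rasmussen invariant of a homogeneous knot in terms of a homogeneous diagram. We give a short proof of his formula. The positive edges of a spanning tree of the Seifert graph define a product of linear forms, which is a cycle of Lee's complex. Evaluating this product at one point shows that it is not a boundary, and its degree gives the formula. Apart from the definition of the invariant, we use only its change of sign under mirror images.
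\end{abstract}

\section{Introduction}

The Rasmussen invariant $s(K)$ of a knot $K$ is defined by a filtration on Lee's homology \cite{Lee,Rasmussen}, and $|s(K)|/2$ is a lower bound for the four-ball genus of $K$. For Cromwell's homogeneous knots \cite{Cromwell}, which include all alternating knots and all positive knots, it can be read from a diagram.

Let $D$ be an oriented knot diagram with writhe $w(D)$ and with $O(D)$ Seifert circles. The \textit{Seifert graph} $G$ has the Seifert circles as its vertices and the crossings as its edges, and each edge carries the sign of its crossing. Let $G_+$ be the result of deleting the negative edges from $G$, and let $O_+(D)$ be its number of components. Equivalently, $O_+(D)$ counts the connected components of $D$ after the negative crossings are smoothed. A \textit{block} of $G$ is a maximal connected subgraph which has no cut-vertex of its own. The diagram $D$ is \textit{homogeneous} if no block contains edges of both signs. The purpose of this paper is to give a simple proof of the following theorem.

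\begin{theorem}[Abe \cite{Abe}]\label{theorem:main}
If a knot $K$ is represented by a homogeneous diagram $D$, then
\[ s(K)=w(D)-O(D)+2O_+(D)-1. \]
\end{theorem}

Abe's proof starts from the upper and lower bounds for $s(K)$ due to Kawamura \cite{Kawamura} and Lobb \cite{Lobb}. He proves that they agree for a homogeneous diagram by showing that an auxiliary graph is a tree. Abe and Tagami \cite{AbeTagami} later did this step with $*$-product decompositions. In both proofs the information about $s$ comes from the bounds, and two routes to these are known to us.

Lobb projects Lee's complex to the oriented resolution and identifies the cokernel of the incoming differential with a tensor product of Lee homology groups of negative link diagrams. He then matches the canonical generators and estimates their filtration levels, using a lemma of Rasmussen in each factor. The other route compares $K$ with a positive knot by a cobordism; see \cite{Kawamura} and Lewark \cite{Lewark}, and also the related proof by Feller, Lewark and Lobb \cite{FLL} that homogeneous knots are squeezed. It applies to all slice-torus invariants, but it needs the behavior of $s$ under cobordisms and its values on positive knots or torus knots.

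Our proof, which is specific to $s$, consists of writing down one cycle. Take any spanning tree $T$ of $G$, and let $T_+$ be the set of its positive edges. The cycle is
\[ \prod_{uv\in T_+}(X_u-X_v), \]
where $X_v$ is the usual variable attached to the Seifert circle $v$. We need no cobordisms, no auxiliary links or graphs, no decomposition of the diagram, and no previously known value or estimate of $s$. We also avoid estimating the filtration level of the canonical class: the \textit{top} level of Lee's homology is bounded from below by any cycle which is not a boundary.

Several ingredients are borrowed. Working at the oriented resolution and obtaining the opposite inequality from the mirror image are Lobb's ideas. His argument is the closest to ours, and Lemma \ref{lemma:cycle} may be regarded as an explicit dual of it. The use of a two-coloring of the Seifert circles goes back to Lee and Rasmussen, and the product above is the classical graph polynomial which detects proper colorings (see \cite{AlonTarsi}). Trees of crossings are used in \cite{Lewark}. Banerjee, Chakraborty and Das \cite{BCD} express Lobb's bound through the degree of a generator in a spanning tree model of Khovanov homology. Other explicit cycles on the oriented resolution appear in \cite{Abe2} and \cite{SundbergSwann}.

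The paper is arranged as follows. In Section \ref{section:Lee}, we recall the definition of $s$ in polynomial notation. In Section \ref{section:cycle}, we prove Theorem \ref{theorem:main}. In Section \ref{section:canonical}, which is not needed for the proof, we use the same product to represent the canonical class of an arbitrary knot diagram.

\section{Lee's complex of a knot diagram}\label{section:Lee}

Everything in this section is standard; see \cite[Sections 2 and 3]{Rasmussen}. Let $D$ be an oriented diagram of a knot $K$, and write $w=w(D)$, $O=O(D)$ and $O_+=O_+(D)$. A closed path in a graph with no other repeated vertex or edge is called a \textit{circuit}; the word \textit{cycle} is reserved for chain complexes.

The Seifert graph $G$ is connected because $D$ is. It is also bipartite. Indeed, color the regions cut out by the Seifert circles with $+1$ and $-1$ in checkerboard fashion, and let $\eps(v)$ be the color on the left of the circle $v$. The region between the two arcs of a smoothed crossing is on the left of one arc and on the right of the other. Hence
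\begin{equation}\label{eq:bipartite}
\eps(u)=-\eps(v)\quad\text{for every edge $uv$ of $G$.}
\end{equation}
In particular, every crossing joins two different Seifert circles.

Lee's complex is the direct sum, over all complete resolutions of $D$, of the spaces
\[ \Q[\,X_c : c \text{ is a circle of the resolution}\,]\big/(X_c^2-1). \]
Here $1$ and $X_c$ stand for Rasmussen's $\mathbf{v}_+$ and $\mathbf{v}_-$ on the circle $c$. The differential is a signed sum of maps, one for each change of a $0$-smoothing into a $1$-smoothing.
\begin{itemize}
\item If circles $u$ and $v$ \textit{merge} into $c$, the map substitutes $X_c$ for $X_u$ and $X_v$.
\item If a circle $c$ \textit{splits} into $u$ and $v$, the map substitutes $X_u$ for $X_c$ and then multiplies by $X_u+X_v$.
\end{itemize}

Let $A$ be the summand of the oriented resolution, whose circles are the vertices of $G$. This resolution has the $0$-smoothing at positive crossings and the $1$-smoothing at negative crossings. Therefore \textit{the maps leaving $A$ are the merges at the positive edges of $G$, and the maps entering $A$ are the splits at the negative edges.} Since the only relations are $X_v^2=1$, we may identify $A$ with the algebra of $\Q$-valued functions on the set of all \textit{colorings} $x$ of the vertices of $G$ by $\pm1$, where $X_v$ is the function $x\mapsto x(v)$.

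The square-free monomials form a basis of the complex, and each has a quantum degree. In $A$, a square-free monomial of degree $k$ has quantum degree $w+O-2k$. For a non-zero chain $y$, let $q(y)$ be the least quantum degree of a basis element occurring in $y$. The relations $X_v^2=1$ only lower the degree of a polynomial, so
\begin{equation}\label{eq:degree}
q(y)\ge w+O-2k\quad\text{if $0\neq y\in A$ is a polynomial of degree at most $k$.}
\end{equation}
Rasmussen's definition $s(K)=s_{\max}(K)-1$ reads
\begin{equation}\label{eq:definition}
s(K)=\max\{\,q(y) : y \text{ is a cycle and not a boundary}\,\}-1.
\end{equation}
The one property of this knot invariant that we quote from \cite[Section 3]{Rasmussen} is
\begin{equation}\label{eq:mirror}
s(\overline{K})=-s(K),
\end{equation}
where $\overline{K}$ is the mirror image of $K$.

\section{A cycle associated to a spanning tree}\label{section:cycle}

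For a set $F$ of edges of $G$, order the two ends of each edge arbitrarily and put
\[ z_F=\prod_{uv\in F}(X_u-X_v)\in A. \]
Thus $z_F(x)\ne0$ exactly when the coloring $x$ gives different colors to the two ends of every edge of $F$. The following example shows the pattern of the proof.

\begin{example}
Let $D$ be the closure of $(\sigma_1\sigma_2^{-1})^2$, which represents the figure-eight knot $K$. There are three Seifert circles, with two positive edges between the first and the second, and two negative edges between the second and the third. Both merges send $X_1-X_2$ to zero. The image of each split consists of multiples of $X_2+X_3$, and these vanish at $(1,-1,1)$, while $X_1-X_2$ does not. So $X_1-X_2$ is a cycle and not a boundary. As $q(X_1-X_2)=1$, we get $s(K)\ge0$. The cycle $X_2-X_3$ of the mirror diagram gives $s(K)\le0$.
\end{example}

\begin{lemma}\label{lemma:cycle}
Let $D$ be any diagram of a knot $K$. Suppose that the two ends of each positive edge of $G$ are joined by a path in $F$. Then $z_F$ is a cycle and not a boundary, and hence
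\[ s(K)\ge w+O-1-2|F|. \]
\end{lemma}

\begin{proof}
The merge at a positive edge $uv$ restricts a function to the colorings $x$ with $x(u)=x(v)$. By \eqref{eq:bipartite}, a path in $F$ from $u$ to $v$ has odd length, so such a coloring cannot alternate along it. Thus $z_F(x)=0$. All maps leaving $A$ therefore kill $z_F$, and $z_F$ is a cycle.

The image of the split at a negative edge $uv$ consists of multiples of $X_u+X_v$, which vanish at $\eps$ by \eqref{eq:bipartite}. So the $A$-component of every boundary vanishes at $\eps$. But $z_F(\eps)=\pm2^{|F|}\neq0$, again by \eqref{eq:bipartite}, so $z_F$ is not a boundary. The inequality follows from \eqref{eq:degree} and \eqref{eq:definition}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Choose a spanning tree $T$ of $G$, and let $T_+$ and $T_-$ be its sets of positive and negative edges. Then $|T_+|+|T_-|=O-1$. An edge $e$ outside $T$ forms a circuit together with the path in $T$ between its ends. A circuit has no cut-vertex, so it lies in one block. By homogeneity, all edges of this path have the sign of $e$. Hence the ends of any positive edge of $G$ are joined in $T_+$, and the ends of any negative edge are joined in $T_-$.

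Switching all crossings of $D$ gives a diagram of $\overline{K}$ which has the same Seifert graph with the opposite signs. We apply Lemma \ref{lemma:cycle} to $D$ with $F=T_+$, and to the mirror diagram with $F=T_-$. By \eqref{eq:mirror},
\[ s(K)\ge w-|T_+|+|T_-|\qquad\text{and}\qquad -s(K)\ge -w-|T_-|+|T_+|. \]
So equality holds, that is, $s(K)=w+O-1-2|T_+|$. Finally, $T_+$ is a forest on the $O$ vertices of $G$ with the same components as $G_+$. Therefore $|T_+|=O-O_+$, and $s(K)=w-O+2O_+-1$.
\end{proof}

The proof also gives the formula a simple form: $s(K)$ is the sum of the signs of the crossings outside any spanning tree of the Seifert graph.

\section{A representative of the canonical class}\label{section:canonical}

In this section $D$ is an arbitrary knot diagram, and $F$ is a union of spanning trees of the components of $G_+$. Then $|F|=O-O_+$, and Lemma \ref{lemma:cycle} gives the Kawamura--Lobb inequality
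\[ s(K)\ge w-O+2O_+-1. \]

Lee \cite{Lee} proved that her homology of a knot has a basis represented by two canonical cycles. For a suitable choice of the checkerboard coloring, they are
\[ f_o=\prod_v\bigl(X_v+\eps(v)\bigr)\qquad\text{and}\qquad f_{\bar o}=\prod_v\bigl(X_v-\eps(v)\bigr). \]
Abe \cite[Section 5]{Abe} asked for an explicit cycle homologous to $f_o$ which accounts for the Kawamura--Lobb inequality, and in \cite{Abe2} he gave one for an earlier inequality of Kawamura. One more linear factor turns $z_F$ into such a cycle.

\begin{proposition}
Fix a Seifert circle $r$, and let $f=\lambda\,(X_r+\eps(r))\,z_F$, where the non-zero constant $\lambda\in\Q$ is chosen so that $f(\eps)=f_o(\eps)$. Then $f$ is a cycle, $[f]=[f_o]$, and
\[ q(f)=w-O+2O_+-2. \]
\end{proposition}

\begin{proof}
The function $f$ vanishes wherever $z_F$ does, so it is a cycle by the proof of Lemma \ref{lemma:cycle}. That proof also shows that the $A$-component of a boundary vanishes at both $\eps$ and $-\eps$. Evaluation at these two colorings is thus defined on homology. Since $f_o$ is non-zero exactly at $\eps$, and $f_{\bar o}$ exactly at $-\eps$, Lee's theorem shows that the two values determine a homology class. Now $f$ and $f_o$ agree at $\eps$ and vanish at $-\eps$, so $[f]=[f_o]$.

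By \eqref{eq:degree}, we have $q(f)\ge w+O-2(|F|+1)=w-O+2O_+-2$. To see that equality holds, choose a root in each tree of $F$, with $r$ among the roots. Let $M$ be the product of the $|F|$ variables of the vertices which are not roots. To obtain $M$ in the expansion of $z_F$, each of these vertices must be selected from exactly one edge. Starting at the leaves, we see that every edge must contribute its end farther from the root. So $M$ has coefficient $\pm1$ in $z_F$, and the monomial $X_rM$ of degree $|F|+1$ has coefficient $\pm\lambda$ in $f$.
\end{proof}

\end{document}
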